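\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,parskip}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{assu}[theo]{Assumption}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Exp}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator{\dist}{dist}

\title{Sazonov's Theorem and Radonification on Banach Spaces without the Approximation Property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X$ be a separable Banach space. It has the Sazonov property if some topology on $X'$ singles out, by continuity, the Fourier transforms of Radon measures among the positive definite functions. Mushtari proved that, for spaces with the metric approximation property, this happens exactly when $X$ embeds into $L^0$. We show that the approximation hypothesis cannot be removed: there is a separable dual space that embeds into $L^r$ for all $0\le r<1$ and fails the Sazonov property. The same construction gives an operator that is $r$-summing for every $r>0$ and is $r$-radonifying for no $0\le r<1$. Hence the approximation hypothesis in the theorem of Schwartz and Kwapie\'n cannot be removed either. We then prove that both theorems hold with no approximation hypothesis once a logarithmic weight is put into the summability condition, and that no smaller power of the logarithm suffices. As an application we obtain a criterion for regularization and tightness on the Skorokhod space of a Banach space, with the same sharp exponent.
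\end{abstract}

\section{Introduction}

Let $X$ be a locally convex space and let $\chi$ be a positive definite function on its dual with $\chi(0)=1$. In finite dimensions $\chi$ is the Fourier transform of a probability measure if and only if it is continuous. Sazonov \cite{Sazonov} found a topology for which this remains true in Hilbert space, and Minlos \cite{Minlos} treated duals of nuclear spaces. The problem of deciding which spaces admit such a topology goes back to Kolmogorov and Prokhorov \cite{Kolmogorov, Prokhorov}.

For Banach spaces there are two classical answers. Mushtari \cite{Mushtari73, Mushtari76} showed that a separable space admitting such a topology embeds into $L^0$, and that the converse holds under the metric approximation property. Schwartz \cite{Schwartz} and Kwapie\'n \cite{Kwapien} replaced Hilbert--Schmidt operators by $r$-summing operators $U:E\to F$. For $1<r<\infty$ these are exactly the operators that carry cylindrical measures of type $r$ to Radon measures of order $r$. For $r<1$, the range needed when no moments are available, the image is a Radon measure on the weak$^*$ bidual of $F$ provided $E'$ has the metric approximation property. Both theories are presented in \cite[Chapter VI]{VTC}. As far as we know, it has remained undecided whether either approximation hypothesis is needed.

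The purpose of this article is to decide both questions and to find what is true in their absence.

Our starting point is the work of Fonseca-Mora \cite{FonsecaMora}. Building on Mitoma \cite{Mitoma}, he formulates criteria for regularization and tightness on the Skorokhod space in terms of equicontinuity of Fourier transforms, and passes from nuclear spaces to general locally convex spaces through the Hilbert--Schmidt Sazonov topology. Constant paths belong to every Skorokhod space. The two questions above therefore limit how far such criteria can be taken beyond the Hilbertian setting. For recent uses of radonifying and summing operators with cylindrical L\'evy noise, see \cite{GriffithsRiedle, KosmalaRiedle}.

Our results concern gauges of the form
\begin{equation}\label{eqGauge}
q(f)=\sum_{j\ge1}|f(x_j)|^p,\qquad\text{where}\quad \sum_{j\ge1}\bigl(\|x_j\|\log^{\gamma}(j+1)\bigr)^p<\infty,\quad 0<p<1 .
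\end{equation}
The classical theorems apply with $\gamma=0$. For each $\gamma<1$ we construct a separable dual space $X=E'$, isomorphic to a subspace of $L^0$, on which both of them fail for a gauge of this form (Theorem \ref{theoMain}). In particular, no topology on $X'$ characterizes the Fourier transforms of Radon measures on $X$. Moreover, there is an operator $E\to\ell^1$ that is $r$-summing for all $r>0$ and $r$-radonifying for no $r<1$.

Next we show that for $\gamma=1$ both theorems hold without any approximation property (Theorem \ref{theoLog}). The critical exponent is thus exactly $1$. We then carry the positive result to the Skorokhod space, where it gives c\`adl\`ag versions and uniform tightness from information on one-dimensional projections (Theorem \ref{theoSkorokhod}).

The space $X$ is a quotient of an $\ell^1$-sum of finite dimensional spaces $W_k$. The relations between consecutive levels force a functional with high peaks on $W_k$ to be much larger, on average, on $W_{k+1}$. A bounded functional cannot keep growing, and this yields a summing inequality. A random linear functional can keep growing while staying bounded in probability, and this leaves room for an embedding into $L^0$. Gluing $L^1$-spaces along Hilbertian subspaces comes from Pisier's construction \cite{Pisier}, and passing an estimate along infinitely many levels is in the spirit of Enflo \cite{Enflo}. We also use a recent inequality of Nasseri \cite{Nasseri}, which we extend from degree one to arbitrary degree.

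Sect.~\ref{secPrelim} collects definitions and standard tools. The counterexample is built in Sect.~\ref{secCounter}. The logarithmic theorems are proved in Sect.~\ref{secLog} and applied to the Skorokhod space in Sect.~\ref{secSkor}. Sect.~\ref{secRemarks} contains further consequences and comparisons.

\section{Preliminaries}\label{secPrelim}

\subsection{Cylindrical Random Variables and the Sazonov Property}

All Banach spaces are real, and $L^0$ carries the topology of convergence in probability. A \emph{cylindrical random variable} in a Banach space $E$ is a linear map $Y:E'\to L^0$. It has \emph{type $0$} if it is continuous, and \emph{type $r>0$} if it is bounded into $L^r$. Its image under an operator $U:E\to F$ is $UY=Y\circ U'$. The operator $U$ is \emph{$r$-radonifying} if, for every $Y$ of type $r$, the cylindrical distribution of $UY$ extends to a Radon measure on $F$, with finite $r$-th moment when $r>0$. It is \emph{$r$-summing} if $\sum_i\|U\phi_i\|^r\le C\sup_{\|x\|\le1}\sum_i|x(\phi_i)|^r$ for all finite families in $E$, where $x$ ranges over $E'$.

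Positive definite functions are always normalized by $\chi(0)=1$. They satisfy
\begin{equation}\label{eqPD}
|\chi(f)-\chi(f_0)|^2\le 2|1-\chi(f-f_0)| .
\end{equation}
A separable Banach space $X$ has the \emph{Sazonov property} if there is a topology on $X'$ whose continuous positive definite functions are exactly the Fourier transforms of Radon probability measures on $X$. We do not require the topology to be linear.

\begin{theo}[Mushtari \cite{Mushtari73, Mushtari76}; see {\cite[Chapter VI]{VTC}}]\label{theoMushtari}
A separable Banach space that has the metric approximation property and is isomorphic to a subspace of $L^0$ has the Sazonov property. In particular, every separable $L^1$-space has it.
\end{theo}

\begin{defi}
Let $0<p<1$ and $\gamma\ge0$. A sequence $(x_j)$ in $X$ is a \emph{$(p,\gamma)$-sequence} if it satisfies the summability condition in \eqref{eqGauge}. The function $q$ on $X'$ defined there is its \emph{gauge}. A positive definite function $\chi$ is \emph{$q$-continuous} if $\sup\{|1-\chi(f)|:q(f)\le\delta\}\to0$ as $\delta\to0$.
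\end{defi}

Let $(x_j)$ be a $(p,0)$-sequence and let $\xi_j$ be independent with $\Exp e^{is\xi_j}=e^{-|s|^p}$. Since $\Exp(1\wedge a|\xi_j|)\le Ca^p$, we have $\Prob(\sum_j|\xi_j|\|x_j\|>\lambda)\le C\lambda^{-p}\sum_j\|x_j\|^p$. Hence
\begin{equation}\label{eqStable}
\xi=\sum_j\xi_jx_j\quad\text{converges a.s.},\qquad \Exp e^{if(\xi)}=e^{-q(f)},\qquad \Exp\|\xi\|^r<\infty\quad(0<r<p).
\end{equation}

\begin{lemm}\label{lemmTopology}
Suppose that the Fourier transforms of all Radon probability measures on $X$ are continuous for a topology $\tau$ on $X'$. If $q$ is the gauge of a $(p,0)$-sequence, then every $q$-continuous positive definite function is $\tau$-continuous.
\end{lemm}
\begin{proof}
Let $\mu$ be the law of $\xi$ and fix $f_0\in X'$. The complex measure $e^{-if_0}\mu$ is a linear combination of Radon probability measures, so $f\mapsto e^{-q(f-f_0)}$ is $\tau$-continuous. Thus $q(f-f_0)\to0$ as $f\to f_0$, and \eqref{eqPD} applies.
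\end{proof}

\subsection{Weak Type Estimates and the Discrete Cube}

The next two lemmas are classical. We include their short proofs because we need the constants.

\begin{lemm}[Nikishin \cite{Nikishin}]\label{lemmNikishin}
Let $N:X\to L^0$ be nonnegative, with $N(x+y)\le N(x)+N(y)$ and $N(cx)=|c|N(x)$ a.s. Suppose $\Prob(N(x)>R)\le\epsilon$ whenever $\|x\|\le1$. Then there is an event $\Omega'$ with $\Prob(\Omega')\ge1-2\epsilon$ such that $\Prob(\Omega'\cap\{N(x)>\lambda\})\le R\|x\|/\lambda$ for all $x\in X$ and $\lambda>0$.
\end{lemm}
\begin{proof}
Take a maximal disjoint family of non-null events $A_i$ for which there are $x_i$ in the unit ball with $\Prob(A_i)N(x_i)>R$ on $A_i$. The vectors $x=\sum_{i\le n}\pm\Prob(A_i)x_i$ lie in the unit ball. At almost every point of $A_1\cup\dots\cup A_n$ we have $N(x)>R$ for at least half of the choices of signs. Hence $\sum_i\Prob(A_i)\le2\epsilon$. By maximality, the complement of $\bigcup_iA_i$ has the required property.
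\end{proof}

\begin{lemm}[Stein and Weiss \cite{SteinWeiss}]\label{lemmSW}
If $g_1,\dots,g_M\ge0$ and $\Prob(g_i>\lambda)\le c_i/\lambda$ for all $\lambda>0$, then $\Prob(\sum_ig_i>\lambda)\le(1+2\log 2M)\sum_ic_i/\lambda$.
\end{lemm}
\begin{proof}
If $\sum_ig_i>\lambda$, then either some $g_i>\lambda$, or $\sum_i(g_i\wedge\lambda-\lambda/2M)^+>\lambda/2$. The $i$-th term of the last sum has expectation at most $c_i\log2M$.
\end{proof}

We also use that a bound $\Prob(|g|>\lambda)\le c/\lambda$ for all $\lambda>0$ gives $\Exp|g|^r\le c^r/(1-r)$ for $0<r<1$.

We write $\avg$ for the average over a finite set. The following estimate rests on pairwise independent sampling, as in \cite{ChorGoldreich}.

\begin{lemm}\label{lemmSampling}
Let $S$ be a finite field, let $t_1,\dots,t_M\in S$ be distinct, and let $0<p<1$. For every $h:S\to[0,\infty)$,
$$\avg_S h\le M^{1/p-1}\Bigl(\avg_S h^p\Bigr)^{1/p}+\frac2M\,\avg_{\beta\in S^2}\,\max_{i\le M}h(\beta_1+\beta_2t_i).$$
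\end{lemm}
\begin{proof}
Put $\lambda=(M\avg h^p)^{1/p}$ and $G=\{h>\lambda\}$. Then $G$ has density at most $1/M$, and $\avg(h\one_{G^c})\le\lambda^{1-p}\avg h^p$, which is the first term on the right. The points $s_i=\beta_1+\beta_2t_i$ are uniform and pairwise independent. Distinguishing whether at most one, exactly two, or at least three of them lie in $G$, we see that
$$\max_ih(s_i)\ge\sum_i(h\one_G)(s_i)\Bigl(1-\tfrac12\sum_{l\ne i}\one_G(s_l)\Bigr).$$
The average of the right side is at least $\frac M2\avg(h\one_G)$.
\end{proof}

Let $Q_n=\{-1,1\}^n$ carry the uniform probability. The Walsh functions are $w_I(\sigma)=\prod_{i\in I}\sigma_i$, and $\mathcal P_d$ is the span of those with $|I|\le d$. We need two consequences of hypercontractivity (\cite{Bonami}; \cite[Chapter 9]{ODonnell}). The first is
\begin{equation}\label{eqBonami}
\|z\|_2\le3^d\|z\|_1\qquad(z\in\mathcal P_d).
\end{equation}
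For the second, let $\sigma,\tilde\sigma$ be uniform on $Q_n$, with the pairs $(\sigma_i,\tilde\sigma_i)$ independent and $\Exp\sigma_i\tilde\sigma_i=\rho\in[0,1)$. Then
\begin{equation}\label{eqSmallSet}
\Prob(\sigma\in A,\ \tilde\sigma\in A)\le\Prob(\sigma\in A)^{2/(1+\rho)}\qquad(A\subseteq Q_n).
\end{equation}

\section{A Subspace of $L^0$ without the Sazonov Property}\label{secCounter}

The main result of the paper is the following.

\begin{theo}\label{theoMain}
Let $0\le\gamma<1$. There is a Banach space $E$ whose dual $X=E'$ is separable and is isomorphic to a subspace of $L^r$ for every $0\le r<1$, with the following property. For every $p<1$ close enough to $1$ there is a $(p,\gamma)$-sequence in $X$, with gauge $q$, such that:
\begin{enumerate}
\item Some $q$-continuous positive definite function on $X'$ is not the Fourier transform of a Radon measure on $X$. In particular, $X$ fails the Sazonov property.
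\item There are an operator $U:E\to\ell^1$ with $\|U\phi\|^p\le q(\phi)$, and a cylindrical random variable $Y$ in $E$ of type $r$ for all $r<1$, such that the distribution of $UY$ extends to no probability measure on $\ell^1$ or on its bidual. The operator $U$ is $r$-summing for every $r>0$ and is $r$-radonifying for no $0\le r<1$.
\end{enumerate}
\end{theo}

The construction uses two estimates on the cube, which are proved at the end of this section.

\begin{prop}\label{propDifference}
For each $d\ge1$ there is $K=K(d)$ with the following property. For every $n$ there is a linear map $\nabla$ from $L^1(Q_n)$ into the $L^1$-space of a finite probability space such that $\|\nabla\|\le2^{d+1}$, $\nabla=0$ on $\mathcal P_d$, and
$$\dist_{L^1}(g,\mathcal P_d)\le K\|\nabla g\|_1\qquad(g\in L^1(Q_n)).$$
\end{prop}

For the second estimate, let $m\ge1$, $L=m^d$ and $n=dmL$. Divide the $n$ coordinates into $L$ blocks, and each block into $d$ groups of $m$ coordinates. Let $\mathcal I_l$ consist of the $L$ sets formed by one coordinate from each group of block $l$. Put $\mathcal I=\bigcup_l\mathcal I_l$, so that $|\mathcal I|=L^2$. Let $\Exp_l$ denote conditional expectation given the first $l$ blocks. For $g$ on $Q_n$ define the following functions on $Q_n$:
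$$c_I(g)=\Exp_{l-1}(gw_I)\quad(I\in\mathcal I_l),\qquad N(g)=\frac1L\sum_{I\in\mathcal I}|c_I(g)| .$$

\begin{prop}\label{propWeakType}
If $z\in\mathcal P_d$, then $c_I(z)$ is the constant $\Exp(zw_I)$, and $N(z)\le3^d\|z\|_1$. For arbitrary $g$ and $\lambda>0$ we have $\Prob(N(g)>\lambda)\le16\|g\|_1/\lambda$.
\end{prop}

\subsection{Construction of the space}

\begin{assu}\label{assuParameters}
We fix $\kappa\in(\gamma,1)$, an integer $d>2/(1-\kappa)$, and an integer $m_0\ge2$ such that
$$m^{2d}\le2^m\quad\text{and}\quad m^{d(1-\kappa)-2}\ge64(d+3)6^d\qquad\text{for all }m\ge m_0 .$$
The number $p<1$ is any number with $\varepsilon_0:=2d(1/p-1)<\kappa-\gamma$.
\end{assu}

For $k\ge0$ put
$$L_k=m_k^d,\qquad n_k=dm_k^{d+1},\qquad m_{k+1}=2m_k+n_k+1 .$$
Then $2m_k\le m_{k+1}\le(d+3)m_k^{d+1}$. Let $S_k$ be the field with $2^{m_k}$ elements. We define finite dimensional spaces $W_k$, each with a family $(e_{k,s})_{s\in S_k}$ in its unit ball.

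Let $W_0=V_0=\ell^1(S_0)$, with its unit vectors as the family. For $k\ge0$ let $V_{k+1}$ be the $\ell^1$-space of dimension $2^{m_{k+1}-1}$. The space $W_{k+1}$ consists of all $y=(v,(g_\beta)_{\beta\in S_k^2})$, where $v\in V_{k+1}$ and each $g_\beta$ is a function on $Q_{n_k}$, with the norm
\begin{equation}\label{eqNorm}
\|y\|=\|v\|_1+\sum_{\beta\in S_k^2}\bigl(\|g_\beta\|_1+m_k^2\|\nabla g_\beta\|_1\bigr).
\end{equation}
For $\beta\in S_k^2$ and $\sigma\in Q_{n_k}$, let $\delta_{\beta,\sigma}\in W_{k+1}$ have as its only nonzero component
$$g_\beta=\frac{2^{n_k}\one_{\{\sigma\}}}{2^{d+2}m_k^2}.$$
These are $2^{m_{k+1}-1}$ vectors of norm at most $1$. Together with the unit vectors of $V_{k+1}$, in any order, they form the family $(e_{k+1,s})_{s\in S_{k+1}}$.

We now link the levels. Take $\mathcal I$ and $c_I$ as above with $m=m_k$. Since $L_k^2\le2^{m_k}$, we can choose distinct elements $t_I\in S_k$, $I\in\mathcal I$. For $\omega\in Q_{n_k}$ define a linear map $u_{k+1}^\omega:W_{k+1}\to W_k$ by
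\begin{equation}\label{eqLink}
u^\omega_{k+1}y=\frac1{2\cdot3^dL_k}\sum_{\beta\in S_k^2}\sum_{I\in\mathcal I}c_I(g_\beta)(\omega)\,e_{k,\beta_1+\beta_2t_I}.
\end{equation}
Let $R_{k+1}\subseteq W_{k+1}$ be the subspace on which $v=0$ and all $g_\beta\in\mathcal P_d$. By Proposition \ref{propWeakType}, the restriction of $u_{k+1}^\omega$ to $R_{k+1}$ does not depend on $\omega$ and has norm at most $1/2$. We denote this restriction by $u_{k+1}$.

Let $W$ be the $\ell^1$-sum of the $W_k$. Let $Z_0$ be the linear span of the vectors $z-u_kz$, where $z\in R_k$ and $k\ge1$, and let $Z$ be its closure. We set
$$X=W/Z .$$
This is a separable dual space. Indeed, consider the map $(z_k)\mapsto\sum_k(z_k-u_kz_k)$ from the $\ell^1$-sum of the $R_k$ into $W$. It is bounded below by $1/2$, so its range is $Z$. It is also the adjoint of an operator between the $c_0$-sums of the dual spaces. By the closed range theorem $Z$ is weak$^*$ closed. Therefore $X=E'$, where $E$ is the annihilator of $Z$ in the $c_0$-sum of the $W_k'$.

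Let $(v_i)$ enumerate the classes in $X$ of the unit vectors of all the $V_k$. Put $a_i=m_k^{-\kappa}2^{-m_k}$ when $v_i$ comes from $V_k$. Then
\begin{equation}\label{eqWeights}
\sum_ia_i<\infty,\qquad\sum_ia_i\log(1/a_i)\ge\frac{\log2}2\sum_km_k^{1-\kappa}=\infty .
\end{equation}

\subsection{A summing inequality}

\begin{prop}\label{propSumming}
There is a $(p,\gamma)$-sequence $(x_j)$ in $X$ such that
$$\Bigl(\sum_ia_i|f(v_i)|\Bigr)^p\le\sum_j|f(x_j)|^p\qquad(f\in X').$$
\end{prop}
\begin{proof}
Regard $f$ as a functional on $W$ that vanishes on $Z$, and put
$$A_k=\avg_{s\in S_k}|f(e_{k,s})|,\qquad B_k=\Bigl(\avg_{s\in S_k}|f(e_{k,s})|^p\Bigr)^{1/p}.$$
Fix $\beta\in S_k^2$ and $I\in\mathcal I$. Let $z\in R_{k+1}$ have $g_\beta=w_I$ as its only nonzero component. Then
$$z=2^{d+2}m_k^2\avg_\sigma w_I(\sigma)\delta_{\beta,\sigma},\qquad u_{k+1}z=\frac{e_{k,\beta_1+\beta_2t_I}}{2\cdot3^dL_k}.$$
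Since $f(z)=f(u_{k+1}z)$, it follows that
$$\max_{I\in\mathcal I}|f(e_{k,\beta_1+\beta_2t_I})|\le8\cdot6^dm_k^2L_k\avg_\sigma|f(\delta_{\beta,\sigma})| .$$
The $\delta_{\beta,\sigma}$ make up half of the family at level $k+1$, so $\avg_{\beta,\sigma}|f(\delta_{\beta,\sigma})|\le2A_{k+1}$. Lemma \ref{lemmSampling} with $M=L_k^2$ now gives
\begin{equation}\label{eqRecursion}
A_k\le m_k^{\varepsilon_0}B_k+32\cdot6^d\,m_k^{2-d}A_{k+1}.
\end{equation}
By Assumption \ref{assuParameters},
$$32\cdot6^dm_k^{2-d-\kappa}\le\frac{m_k^{-\kappa(d+1)}}{2(d+3)}\le\frac12m_{k+1}^{-\kappa}.$$
Multiply \eqref{eqRecursion} by $m_k^{-\kappa}$ and sum over $k$. Because $A_k\le\|f\|$, the sum $\sum_km_k^{-\kappa}A_k$ is finite, and half of it can be moved to the left side. We obtain
$$\sum_ia_i|f(v_i)|\le\sum_km_k^{-\kappa}A_k\le2\sum_km_k^{\varepsilon_0-\kappa}B_k .$$
Let $(x_j)$ list the classes of the vectors $2m_k^{\varepsilon_0-\kappa}2^{-m_k/p}e_{k,s}$ in order of increasing $k$. The stated inequality follows by taking $p$-th powers and using the subadditivity of $t\mapsto t^p$. An index $j$ at level $k$ satisfies $\log(j+1)\le2m_k$. Hence
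$$\sum_j\bigl(\|x_j\|\log^\gamma(j+1)\bigr)^p\le4\sum_km_k^{p(\varepsilon_0-\kappa+\gamma)}<\infty .$$
\end{proof}

\subsection{Embedding into $L^0$}

\begin{prop}\label{propEmbedding}
There is a linear map $Y:X\to L^0$ that is an isomorphic embedding into $L^r$ for every $0\le r<1$, and for which the $Y(v_i)$ are independent standard Cauchy variables. The sequence $(v_i)$ is equivalent to the unit vector basis of $\ell^1$.
\end{prop}
\begin{proof}
Fix $0<r<1$. The map that we construct will not depend on $r$.

\emph{Step 1: one level.} Let $D_0$ be the identity of $W_0$. For $k\ge1$ and $y=(v,(g_\beta))\in W_k$ put $D_ky=(v,(m_{k-1}^2\nabla g_\beta))$. This is an element of a finite dimensional $\ell^1$-space. The map $D_k$ vanishes on $R_k$, and $\|y\|=\|D_ky\|+\sum_\beta\|g_\beta\|_1$.

Let $z(y)\in R_k$ have as components best $L^1$-approximations $z_\beta\in\mathcal P_d$ of the $g_\beta$. Proposition \ref{propDifference} gives $\sum_\beta\|g_\beta-z_\beta\|_1\le Km_{k-1}^{-2}\|D_ky\|$, and clearly $\|z_\beta\|_1\le2\|g_\beta\|_1$. Consequently
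\begin{equation}\label{eqOneLevel}
\|y-z(y)\|\le(1+K)\|D_ky\|,\qquad\|u_kz(y)\|\le\|y\|-\|D_ky\| .
\end{equation}
By \eqref{eqLink}, $\|u_k^\omega(y-z(y))\|\le\sum_\beta N(g_\beta-z_\beta)(\omega)$, a sum of $4^{m_{k-1}}$ terms. Proposition \ref{propWeakType} and Lemma \ref{lemmSW} show that, for uniform $\omega$, this exceeds $\lambda$ with probability at most $Cm_{k-1}^{-1}\|D_ky\|/\lambda$, where $C=C(d)$. Therefore
\begin{equation}\label{eqError}
\avg_\omega\|u_k^\omega(y-z(y))\|^r\le\alpha_k\|D_ky\|^r,\qquad\alpha_k=\frac{(C/m_{k-1})^r}{1-r}.
\end{equation}
Note that $\alpha:=\sum_k\alpha_k<\infty$.

\emph{Step 2: a random map into $\ell^1$.} Let $\omega_k\in Q_{n_{k-1}}$, $k\ge1$, be independent and uniform. Let $y=(y_k)\in W$ satisfy $y_k=0$ for $k>l$. Define $\tilde y_k=0$ for $k>l$, and then, going downwards,
$$\tilde y_k=y_k+u_{k+1}^{\omega_{k+1}}\tilde y_{k+1},\qquad Jy=(D_k\tilde y_k)_{k\ge0}\in\ell^1 .$$
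The map $J$ is linear on finitely supported vectors. If $y=z-u_kz$ with $z\in R_k$, then $\tilde y_k=z$ and all other $\tilde y_i$ vanish. Hence $J=0$ on $Z_0$.

Put $z_0=0$. For $k\ge1$ put $z_k=z(\tilde y_k)$ and $\Delta_k=\|u_k^{\omega_k}(\tilde y_k-z_k)\|$. Since $\tilde y_k$ is independent of $\omega_k$, \eqref{eqError} gives
\begin{equation}\label{eqDelta}
\Exp\Delta_k^r\le\alpha_k\,\Exp\|D_k\tilde y_k\|^r .
\end{equation}

\emph{Step 3: the upper bound.} Let
$$\Phi_k=\sum_{i<k}\|y_i\|+\|\tilde y_k\|+\sum_{i>k}\|D_i\tilde y_i\| ,$$
so that $\Phi_l=\|y\|$ and $\Phi_0=\|Jy\|$. By \eqref{eqOneLevel},
$$\|\tilde y_{k-1}\|\le\|y_{k-1}\|+\|\tilde y_k\|-\|D_k\tilde y_k\|+\Delta_k ,$$
which says that $\Phi_{k-1}\le\Phi_k+\Delta_k$. As $\|D_k\tilde y_k\|\le\Phi_k$, we get from \eqref{eqDelta} that $\Exp\Phi_{k-1}^r\le(1+\alpha_k)\Exp\Phi_k^r$. Thus $\Exp\|Jy\|^r\le e^\alpha\|y\|^r$. Since $J=0$ on $Z_0$,
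\begin{equation}\label{eqUpper}
\Exp\|Jy\|^r\le e^\alpha\|y+Z\|_X^r .
\end{equation}

\emph{Step 4: the lower bound.} The vector $y-\sum_{k\ge1}(z_k-u_kz_k)$ lies in $y+Z$. Its $k$-th component is
$$y_k-z_k+u_{k+1}z_{k+1}=(\tilde y_k-z_k)-u_{k+1}^{\omega_{k+1}}(\tilde y_{k+1}-z_{k+1}).$$
By \eqref{eqOneLevel}, $\|y+Z\|_X\le(1+K)\|Jy\|+\sum_k\Delta_k$. Taking $r$-th powers and using \eqref{eqDelta}, we obtain
\begin{equation}\label{eqLower}
\|y+Z\|_X^r\le(1+K+\alpha)\,\Exp\|Jy\|^r .
\end{equation}

\emph{Step 5: conclusion.} Let $(\theta_i)$ be independent standard Cauchy variables, independent of $(\omega_k)$. Put $Y(y+Z)=\sum_i\theta_i(Jy)_i$, which is a finite sum. By $1$-stability, $\Exp|Y(y+Z)|^r=\Exp|\theta_1|^r\,\Exp\|Jy\|^r$. By \eqref{eqUpper} and \eqref{eqLower}, $Y$ extends to an isomorphic embedding of $X$ into $L^r$. The extensions for different $r$ agree, because they are limits in probability of the same sequences. Comparing $r=1/4$ with $r=1/2$, the Paley--Zygmund inequality gives $\delta>0$ with $\Prob(|Y(x)|\ge\delta\|x\|)\ge\delta$ for all $x$. So $Y$ is also an embedding into $L^0$.

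Finally, the maps $u_k^\omega$ vanish on $V_k$. Hence $Jy=y$ whenever $y_k\in V_k$ for all $k$. The $Y(v_i)$ are therefore distinct members of the sequence $(\theta_i)$, and the last assertion follows from \eqref{eqUpper}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoMain}]
Take $(x_j)$ from Proposition \ref{propSumming} and $Y$ from Proposition \ref{propEmbedding}, and relabel so that $\theta_i=Y(v_i)$. We have $\Exp(1\wedge a|\theta_1|)\ge c\,a\log(1/a)$ for $0<a\le1/2$. So \eqref{eqWeights} and the three series theorem give
\begin{equation}\label{eqDiverge}
\sum_ia_i|\theta_i|=\infty\quad\text{a.s.}
\end{equation}

(1) The function
$$\chi(f)=\exp\Bigl(-\sum_ia_i|f(v_i)|\Bigr)=\Exp\exp\Bigl(\mathrm i\sum_ia_i\theta_if(v_i)\Bigr)$$
is positive definite, and it is $q$-continuous by Proposition \ref{propSumming}. Suppose it is the Fourier transform of an $X$-valued random variable $\eta$. By the Hahn--Banach theorem there is a constant $C$ such that, for all $l$ and $\sigma\in Q_l$, some $f_\sigma\in X'$ satisfies $\|f_\sigma\|\le C$, $f_\sigma(v_i)=\sigma_i$ for $i\le l$, and $f_\sigma(v_i)=0$ for $i>l$. The random vectors $(f_\sigma(\eta))_\sigma$ and $(\sum_{i\le l}\sigma_ia_i\theta_i)_\sigma$ have the same Fourier transform. Taking the maximum over $\sigma$ gives
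$$\Prob(C\|\eta\|\ge\lambda)\ge\Prob\Bigl(\sum_{i\le l}a_i|\theta_i|\ge\lambda\Bigr).$$
By \eqref{eqDiverge} the right side tends to $1$ as $l\to\infty$, for every $\lambda$. This is impossible. By Lemma \ref{lemmTopology}, $X$ fails the Sazonov property.

(2) Put $U\phi=(a_iv_i(\phi))_i$ for $\phi\in E\subseteq X'$. Then $\|U\phi\|^p\le q(\phi)$. For $0<r<p$ and $\xi$ as in \eqref{eqStable},
$$\Exp|\xi(\phi)|^r=\Exp|\xi_1|^r\,q(\phi)^{r/p}\ge\Exp|\xi_1|^r\,\|U\phi\|^r .$$
Since $\Exp\|\xi\|^r<\infty$, the operator $U$ is $r$-summing for these $r$, and hence for all $r>0$.

The map $Y$ is a cylindrical random variable in $E$ of type $r$ for every $r<1$. Its image $UY$ assigns $a_i\theta_i$ to the $i$-th coordinate functional of $\ell^1$. Every element of the bidual of $\ell^1$ takes absolutely summable values on the coordinate functionals. So \eqref{eqDiverge} rules out any extension to a probability measure.
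\end{proof}

\subsection{The estimates on the cube}

For $d=1$, Proposition \ref{propDifference} is due to Nasseri \cite{Nasseri}. The proof below takes the same route, through a hypercontractive tail bound and an $L^2$ estimate.

\begin{proof}[Proof of Proposition \ref{propDifference}]
Let $\sigma,\sigma'\in Q_n$ and a colouring $c:\{1,\dots,n\}\to\{0,\dots,d\}$ be independent and uniform. For $\Sigma\subseteq\{0,\dots,d\}$ let $\sigma^\Sigma_i=\sigma'_i$ if $c(i)\in\Sigma$, and $\sigma^\Sigma_i=\sigma_i$ otherwise. Define
$$\nabla g=\sum_\Sigma(-1)^{|\Sigma|}g(\sigma^\Sigma).$$
Each $\sigma^\Sigma$ is uniform, so $\nabla$ has norm at most $\Gamma:=2^{d+1}$ on every $L^s$, $s\ge1$. With $I_k=I\cap c^{-1}(k)$ we have
$$\nabla w_I=\prod_{k=0}^d\bigl(w_{I_k}(\sigma)-w_{I_k}(\sigma')\bigr).$$
This vanishes if some $I_k$ is empty, which is always the case when $|I|\le d$. Moreover $\Exp(\nabla w_I\mid\sigma)=\pi_Iw_I(\sigma)$, where $\pi_I$ is the probability that $I$ receives all the colours. For $|I|>d$ we have $\pi_I\ge(d+1)^{-(d+1)}$. Hence
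\begin{equation}\label{eqLtwo}
\dist_{L^2}(g,\mathcal P_d)\le C\|\nabla g\|_2 .
\end{equation}
Here and below $C$ depends only on $d$.

Suppose now that $\|g\|_1=\dist_{L^1}(g,\mathcal P_d)=1$ and $\|\nabla g\|_1\le\epsilon$, where $0<\epsilon\le1$. It suffices to bound $\epsilon$ from below. Let $H(s)=\Prob(|g|>s)$, so that $H(s)\le1/s$. If $|g(\sigma)|>s$, then $|\nabla g|>s/\Gamma$, or $|g(\sigma^\Sigma)|>s/\Gamma$ for some $\Sigma\ne\emptyset$. For such $\Sigma$ the correlation of $\sigma$ and $\sigma^\Sigma$ is at most $d/(d+1)$. By \eqref{eqSmallSet},
$$H(s)\le\Prob(|\nabla g|>s/\Gamma)+\Gamma H(s/\Gamma)^{1+1/(2d+1)} .$$
There is $s_0=s_0(d)$ such that the last term is at most $H(s/\Gamma)/(2\Gamma^3)$ for $s\ge s_0$. Let $\psi(s)=\min(s^2,1/\epsilon)$ and $\Theta=\int_0^\infty\psi H\,ds$, which is finite. Since $\psi(\Gamma s)\le\Gamma^2\psi(s)$, integration gives $\Theta\le s_0^3+\Gamma+\Theta/2$. So $\Theta\le C$.

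Let $g_0$ be $g$ truncated at the levels $\pm\epsilon^{-1/2}$. Then $\|g_0\|_3^3\le3\Theta$ and $\|g-g_0\|_1\le\epsilon\Theta$. Therefore $\|\nabla g_0\|_1\le C\epsilon$ and $\|\nabla g_0\|_3\le C$. By \eqref{eqLtwo} and H\"older's inequality,
$$1\le\|g-g_0\|_1+C\|\nabla g_0\|_1^{1/4}\|\nabla g_0\|_3^{3/4}\le C\epsilon^{1/4}.$$
\end{proof}

The next proof is the stopping time argument of Burkholder and Gundy \cite{Burkholder, Gundy}.

\begin{proof}[Proof of Proposition \ref{propWeakType}]
Let $I\in\mathcal I_l$ and $|I'|\le d$. Then $\Exp_{l-1}(w_{I'}w_I)=0$ unless $I'\supseteq I$, that is, unless $I'=I$. So $c_I(z)=\Exp(zw_I)$ for $z\in\mathcal P_d$. As $|\mathcal I|=L^2$, the Cauchy--Schwarz inequality and \eqref{eqBonami} give $N(z)\le\|z\|_2\le3^d\|z\|_1$.

Now let $g\ge0$ and $g_l=\Exp_lg$. Let $\tau$ be the first $l\ge0$ with $g_l>\lambda$, and $\tau=\infty$ if there is none. Then $\Prob(\tau<\infty)\le\|g\|_1/\lambda$. For $1\le l\le L$ put
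$$h_l=\one_{\{\tau\ge l\}}(g_l\wedge\lambda-g_{l-1}),\qquad h_l'=\one_{\{\tau\ge l\}}(g_l-\lambda)^+ .$$
On $\{\tau\ge l\}$ we have $c_I(g)=\Exp_{l-1}((h_l+h_l')w_I)$ for $I\in\mathcal I_l$. These $L$ Walsh functions are conditionally orthonormal and bounded by $1$. So on $\{\tau=\infty\}$,
\begin{equation}\label{eqSplit}
N(g)\le\sum_l\Bigl(L^{-1/2}(\Exp_{l-1}h_l^2)^{1/2}+\Exp_{l-1}h_l'\Bigr)\le\Bigl(\sum_l\Exp_{l-1}h_l^2\Bigr)^{1/2}+\sum_l\Exp_{l-1}h_l' .
\end{equation}
For the second sum, $\Exp\sum_lh_l'\le\Exp(g_\tau\one_{\{\tau<\infty\}})\le\|g\|_1$. For the first, let $\psi(s)=\lambda^2-((\lambda-s)^+)^2$. If $0\le s\le\lambda$ and $t\ge0$, then
$$(t\wedge\lambda-s)^2\le\psi(s)-\psi(t)+\psi'(s)(t-s).$$
Hence $\Exp h_l^2\le\Exp\psi(g_{\tau\wedge(l-1)})-\Exp\psi(g_{\tau\wedge l})$, and $\sum_l\Exp h_l^2\le\psi(g_0)\le2\lambda\|g\|_1$. Markov's inequality and \eqref{eqSplit} give $\Prob(N(g)>2\lambda)\le4\|g\|_1/\lambda$. For signed $g$, use $N(g)\le N(g^+)+N(g^-)$.
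\end{proof}

\section{Radonification under a Logarithmic Condition}\label{secLog}

\begin{assu}
In this section $X$ is an arbitrary Banach space, $0<p<1$, and $(x_j)$ is a $(p,1)$-sequence in $X$ with gauge $q$.
\end{assu}

We show that neither part of Theorem \ref{theoMain} can occur when $\gamma=1$.

\begin{theo}\label{theoLog}
\begin{enumerate}
\item If $X$ is separable and is isomorphic to a subspace of $L^0$, then every $q$-continuous positive definite function on $X'$ is the Fourier transform of a Radon probability measure on $X$.
\item Let $X=E'$, let $F$ be a Banach space, and let $U:E\to F$ satisfy $\|U\phi\|^p\le q(\phi)$. For every continuous linear $Y:E'\to L^0$ there is an $F$-valued random variable $\eta$, with Radon distribution, such that $h(\eta)=Y(U'h)$ a.s.\ for each $h\in F'$. In particular, $U$ is $0$-radonifying.
\end{enumerate}
\end{theo}

Let $G_l$ be the span of $x_1,\dots,x_l$ and let $G=\bigcup_lG_l$. Let $\Lambda$ be the closure in $\ell^p$ of $\{(f(x_j))_j:f\in X'\}$.

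\begin{lemm}\label{lemmClosure}
Let $\varphi$ be a linear functional on $G$ with $|\varphi(x)|\le C\log(l+1)\|x\|$ for all $l$ and $x\in G_l$. Then $(\varphi(x_j))_j\in\Lambda$. If $X=E'$, the sequences $(x_j(\phi))_j$, $\phi\in E$, are dense in $\Lambda$.
\end{lemm}
\begin{proof}
Choose $f_l\in X'$ that agrees with $\varphi$ on $G_l$ and has $\|f_l\|\le2C\log(l+1)$. Then
$$\sum_j|f_l(x_j)-\varphi(x_j)|^p\le\sum_{j>l}\bigl(3C\log(j+1)\|x_j\|\bigr)^p\longrightarrow0 .$$
If $X=E'$, Helly's lemma allows us to take $f_l\in E$. Applied to $\varphi\in X'$, this gives the second assertion.
\end{proof}

\begin{lemm}\label{lemmLogMoment}
Let $Y:X\to L^0$ be linear and continuous. For every $\epsilon>0$ there are a constant $C$ and an event $\Omega'$ with $\Prob(\Omega')\ge1-\epsilon$ such that
\begin{equation}\label{eqLogMoment}
\Exp\bigl(\one_{\Omega'}|Y(x)|\bigr)\le C\log(l+1)\|x\|\qquad(l\ge1,\ x\in G_l).
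\end{equation}
Moreover, $(Y(x_j))_j\in\Lambda$ almost surely.
\end{lemm}
\begin{proof}
Lemma \ref{lemmNikishin} gives $R$ and an event $\Omega_1$ of probability at least $1-\epsilon/2$ with $\Prob(\Omega_1\cap\{|Y(x)|>\lambda\})\le R\|x\|/\lambda$. Take an Auerbach basis $(b_{l,i})_i$ of each $G_l$. Remove from $\Omega_1$ all the events $\{|Y(b_{l,i})|>R'l^3\}$. This removes probability at most $(R/R')\sum_ll^{-2}$, which is less than $\epsilon/2$ for large $R'$. On the remaining event $\Omega'$ we have $|Y(x)|\le R'l^4\|x\|$ a.s.\ for $x\in G_l$. Integrating the tail bound up to this level gives \eqref{eqLogMoment}.

Let $\zeta_j=\one_{\Omega'}Y(x_j)$. Choose increasing finite $\sigma$-algebras $\mathcal A_n$ that generate $\sigma(\zeta_j:j\ge1)$. For a non-null atom $A$ of $\mathcal A_n$, the functional $x\mapsto\Exp(\one_{A\cap\Omega'}Y(x))/\Prob(A)$ satisfies the hypothesis of Lemma \ref{lemmClosure}. Hence $(\Exp(\zeta_j\mid\mathcal A_n))_j\in\Lambda$ a.s. Furthermore,
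$$\Exp\sum_j|\Exp(\zeta_j\mid\mathcal A_n)-\zeta_j|^p\le\sum_j\|\Exp(\zeta_j\mid\mathcal A_n)-\zeta_j\|_1^p\longrightarrow0,$$
because each term tends to zero and is at most $(2C\log(j+1)\|x_j\|)^p$. So $(\zeta_j)_j\in\Lambda$ a.s. Now let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theoLog}]
(1) Let $Y:X\to L^0$ be an embedding, and choose $\delta>0$ with $\Prob(|Y(x)|\ge\delta\|x\|)\ge2\delta$ for all $x$. Take $\Omega'$ from Lemma \ref{lemmLogMoment} with $\epsilon=\delta$. The variables $\zeta_j=\one_{\Omega'}Y(x_j)$ lie in the separable $L^1$-space of the $\sigma$-algebra they generate, and $\sum_j\|\zeta_j\|_1^p<\infty$. Let $X_1$ be their closed span. For $x\in G$ we have $\|\one_{\Omega'}Y(x)\|_1\ge\delta^2\|x\|$. So there is a bounded operator $\iota:X_1\to X$ with $\iota\zeta_j=x_j$.

Let $\chi$ be positive definite and $q$-continuous. By \eqref{eqPD}, $\chi(f)=\chi_0((f(x_j))_j)$ for a uniformly continuous positive definite function $\chi_0$ on $\Lambda$. For $h\in L^\infty$, \eqref{eqLogMoment} and Lemma \ref{lemmClosure} show that $(\Exp h\zeta_j)_j\in\Lambda$. We may therefore define
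$$\chi_1(h)=\chi_0\bigl((\Exp h\zeta_j)_j\bigr)\qquad(h\in L^\infty).$$
This function is positive definite and is continuous for the gauge of $(\zeta_j)$. By Theorem \ref{theoMushtari} and Lemma \ref{lemmTopology}, it is the Fourier transform of a Radon probability measure $\nu$ on $L^1$. We have $\chi_1=1$ on $X_1^\perp$, and $X_1$ is the common kernel of countably many elements of $X_1^\perp$. Hence $\nu(X_1)=1$. Given $f\in X'$, extend $f\circ\iota$ to some $h\in L^\infty$. The Fourier transform of $\nu\circ\iota^{-1}$ at $f$ is then $\chi_1(h)=\chi(f)$.

(2) By Lemma \ref{lemmClosure} there is a continuous linear map $U_0:\Lambda\to F$ with $U_0((x_j(\phi))_j)=U\phi$. By Lemma \ref{lemmLogMoment} we can put
\begin{equation}\label{eqVersion}
\eta=U_0\bigl((Y(x_j))_j\bigr).
\end{equation}
Its distribution is Radon because $\Lambda$ is Polish. Fix $h\in F'$ and let $x_0=U'h$. Then $(x_0,x_1,\dots)$ is again a $(p,1)$-sequence. By Lemma \ref{lemmClosure}, the subspace of $\ell^p$ associated with it is the closure of $\{(h(U\phi),(x_j(\phi))_{j\ge1}):\phi\in E\}$. On this subspace the first coordinate equals $h\circ U_0$ applied to the others. Lemma \ref{lemmLogMoment} for the enlarged sequence therefore gives $Y(x_0)=h(\eta)$ a.s.
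\end{proof}

\section{Regularization and Tightness on the Skorokhod Space}\label{secSkor}

\begin{assu}
In this section $E$ and $F$ are Banach spaces, $F$ is separable, and $U:E\to F$ satisfies $\|U\phi\|^p\le\sum_j|x_j(\phi)|^p$ for some $0<p<1$ and some $(p,1)$-sequence $(x_j)$ in $E'$.
\end{assu}

We write $D_T(F)$ for the space of c\`adl\`ag maps $[0,T]\to F$ with the Skorokhod $J_1$ topology.

\begin{theo}\label{theoSkorokhod}
For $\alpha\in A$ and $t\in[0,T]$ let $Y_t^\alpha:E'\to L^0$ be linear and continuous. Suppose that, for each $x\in E'$, the processes $Y^\alpha(x)$ have c\`adl\`ag versions whose distributions are uniformly tight on $D_T(\R)$. Then there are $F$-valued c\`adl\`ag processes $\eta^\alpha$ such that:
\begin{enumerate}
\item $h(\eta_t^\alpha)=Y_t^\alpha(U'h)$ a.s., for all $h\in F'$ and $t\in[0,T]$;
\item the distributions of the $\eta^\alpha$ are uniformly tight on $D_T(F)$.
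\end{enumerate}
For every $\gamma<1$, the statement becomes false if $(p,1)$-sequences are replaced by $(p,\gamma)$-sequences, even for a single process that is constant in time.
\end{theo}
\begin{proof}
Work with the c\`adl\`ag versions and put $N_\alpha(x)=\sup_t|Y_t^\alpha(x)|$. Fix $\epsilon>0$. The sets
$$\{x\in E':\ \sup_\alpha\Prob(N_\alpha(x)>R)\le\epsilon\},\qquad R=1,2,\dots,$$
cover $E'$ by tightness. They are closed, because $N_\alpha$ is a countable supremum and each $Y_t^\alpha$ is continuous. By Baire's theorem one of them contains a ball. Subadditivity then gives $R'$ with $\Prob(N_\alpha(x)>R')\le2\epsilon$ for all $\alpha$ and $\|x\|\le1$. By Lemma \ref{lemmNikishin} there are events $\Omega_\alpha$ of probability at least $1-4\epsilon$ with $\Exp(\one_{\Omega_\alpha}N_\alpha(x)^p)\le C\|x\|^p$, where $C$ does not depend on $\alpha$. Since $\epsilon$ is arbitrary,
\begin{equation}\label{eqTails}
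\sum_{j>l}N_\alpha(x_j)^p\to0\quad\text{in probability as $l\to\infty$, uniformly in }\alpha .
\end{equation}
In particular $\zeta^\alpha_t=(Y_t^\alpha(x_j))_j$ is almost surely c\`adl\`ag in the complete separable metric space $\ell^p$.

For fixed $l$, the first $l$ coordinates of the $\zeta^\alpha$ are uniformly tight on $D_T(\R^l)$, since each linear combination of them is uniformly tight on $D_T(\R)$. This is the finite dimensional case of \cite[Theorem 4.1]{Mitoma}. By \eqref{eqTails}, the distributions of the $\zeta^\alpha$ form a totally bounded set in the Prokhorov metric associated with the usual complete metric of $D_T(\ell^p)$. They are therefore uniformly tight.

Apply Lemma \ref{lemmLogMoment} at a countable dense set of times containing $T$. By right continuity, the paths of $\zeta^\alpha$ lie almost surely in the closed subset $D_T(\Lambda)$. Put $\eta_t^\alpha=U_0\zeta_t^\alpha$, as in \eqref{eqVersion}. Then (1) holds by the proof of Theorem \ref{theoLog}(2), and (2) holds because $U_0$ is continuous.

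For the last assertion take $Y_t=Y$, with $Y$ and $U$ as in Theorem \ref{theoMain}(2).
\end{proof}

\section{Remarks and Examples}\label{secRemarks}

In this section $X$ is the space of Theorem \ref{theoMain}.

\textbf{The approximation property.} By Theorem \ref{theoMushtari}, $X$ fails the metric approximation property. Since it is a separable dual space, Grothendieck's theorem shows that it fails the approximation property as well.

\textbf{Embedding into $L^1$.} A separable subspace of $L^1$ has no function $\chi$ as in Theorem \ref{theoMain}(1). Indeed, as in the proof of Theorem \ref{theoLog}(1), such a function would define a Radon measure on $L^1$ carried by the subspace. So $X$, like any counterexample of this kind, lies in $L^0$ but not in $L^1$. Whether this can happen is a question of Kwapie\'n, studied in \cite{Kalton}. Non-embeddability into $L^1$ would not by itself give Theorem \ref{theoMain}, because a space of that kind with the metric approximation property still has the Sazonov property. What produces the failure is that \eqref{eqRecursion} can be iterated through all the levels.

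\textbf{L\'evy processes.} Let $(\theta_i(t))_{t\ge0}$ be independent standard Cauchy processes. Then $f\mapsto\sum_ia_if(v_i)\theta_i(t)$ is a cylindrical L\'evy process in $X$ with Fourier transforms $\chi^t$. They satisfy $1-\chi(f)^t\le T\,q(f)^{1/p}$ for $t\le T$. By the proof of Lemma \ref{lemmTopology}, they are equicontinuous on bounded time intervals for every topology in which the Fourier transforms of all Radon measures are continuous. Nevertheless the process is not induced by an $X$-valued random variable at any time $t>0$. Hence no equicontinuity condition of the type considered in \cite{FonsecaMora} can be both necessary and sufficient for regularization on $D_T(X)$.

\textbf{What remains open.} Embeddability into $L^0$ is necessary for the Sazonov property, and by Theorem \ref{theoMain} it is not sufficient. Theorem \ref{theoLog} shows that it falls short by at most one logarithm. We do not know a geometric description of the spaces with the Sazonov property that is valid without an approximation hypothesis.

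\begin{thebibliography}{99}
\bibitem{Bonami} A. Bonami, \'Etude des coefficients de Fourier des fonctions de $L^p(G)$, Ann. Inst. Fourier 20 (1970), 335--402.
\bibitem{Burkholder} D. L. Burkholder, Martingale transforms, Ann. Math. Statist. 37 (1966), 1494--1504.
\bibitem{ChorGoldreich} B. Chor and O. Goldreich, On the power of two-point based sampling, J. Complexity 5 (1989), 96--106.
\bibitem{Enflo} P. Enflo, A counterexample to the approximation problem in Banach spaces, Acta Math. 130 (1973), 309--317.
\bibitem{FonsecaMora} C. A. Fonseca-Mora, Tightness and weak convergence of probabilities on the Skorokhod space on the dual of a nuclear space and applications, arXiv:1806.10231.
\bibitem{GriffithsRiedle} M. Griffiths and M. Riedle, Regularisation of cylindrical L\'evy processes in Besov spaces, arXiv:2409.13880.
\bibitem{Gundy} R. F. Gundy, A decomposition for $L^1$-bounded martingales, Ann. Math. Statist. 39 (1968), 134--138.
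\bibitem{Kalton} N. J. Kalton, Banach spaces embedding into $L_0$, Israel J. Math. 52 (1985), 305--319.
\bibitem{Kolmogorov} A. N. Kolmogorov, A note on the papers of R. A. Minlos and V. Sazonov, Theory Probab. Appl. 4 (1959), 221--223.
\bibitem{KosmalaRiedle} T. Kosmala and M. Riedle, Stochastic integration with respect to cylindrical L\'evy processes by $p$-summing operators, arXiv:1912.04029.
\bibitem{Kwapien} S. Kwapie\'n, On a theorem of L. Schwartz and its applications to absolutely summing operators, Studia Math. 38 (1970), 193--201.
\bibitem{Minlos} R. A. Minlos, Generalized random processes and their extension to a measure, Trudy Moskov. Mat. Obshch. 8 (1959), 497--518.
\bibitem{Mitoma} I. Mitoma, Tightness of probabilities on $C([0,1];\mathcal S')$ and $D([0,1];\mathcal S')$, Ann. Probab. 11 (1983), 989--999.
\bibitem{Mushtari73} D. Kh. Mushtari, Some general questions of the theory of probability measures in linear spaces, Teor. Veroyatnost. i Primenen. 18 (1973), 66--77.
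\bibitem{Mushtari76} D. Kh. Mushtari (Mouchtari), Sur l'existence d'une topologie du type de Sazonov sur un espace de Banach, S\'eminaire Maurey--Schwartz 1975--1976, \'Ecole Polytechnique.
\bibitem{Nasseri} A. B. Nasseri, The Rademacher quotient of $L^1$ embeds into $L^1$ and its weak Calkin algebra is uniformly incompressible, arXiv:2609.26984.
\bibitem{Nikishin} E. M. Nikishin, Resonance theorems and superlinear operators, Russian Math. Surveys 25 (1970), no. 6, 125--187.
\bibitem{ODonnell} R. O'Donnell, \emph{Analysis of Boolean Functions}, Cambridge University Press, 2014.
\bibitem{Pisier} G. Pisier, Counterexamples to a conjecture of Grothendieck, Acta Math. 151 (1983), 181--208.
\bibitem{Prokhorov} Yu. V. Prokhorov, The method of characteristic functionals, Proc. Fourth Berkeley Symp. Math. Statist. Probab., vol. II, 1961, 403--419.
\bibitem{Sazonov} V. V. Sazonov, A remark on characteristic functionals, Theory Probab. Appl. 3 (1958), 188--192.
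\bibitem{Schwartz} L. Schwartz, Probabilit\'es cylindriques et applications radonifiantes, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 18 (1971), 139--286.
\bibitem{SteinWeiss} E. M. Stein and N. J. Weiss, On the convergence of Poisson integrals, Trans. Amer. Math. Soc. 140 (1969), 35--54.
\bibitem{VTC} N. N. Vakhania, V. I. Tarieladze and S. A. Chobanyan, \emph{Probability Distributions on Banach Spaces}, Reidel, 1987.
\end{thebibliography}

\end{document}
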